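# Globally Optimal Variational Protocols for Ising Spin Glasses from Pontryagin's Minimum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the protocol that minimizes the final energy of a variational quantum algorithm for Ising problems, when the running time $T$ is short and the transverse field $\Gamma$ is strong. Neither condition depends on the number $n$ of spins. The sign of one explicit function of the couplings decides whether the optimum can contain a continuous segment. For the Sherrington-Kirkpatrick spin glass we prove that, with probability tending to one as $n$ grows, the global optimum is unique. It consists of two pulses below a field $\Gamma_c\propto T^{-3}$, and is bang-anneal-bang with an analytic anneal above it. The best $p$-layer bang-bang protocol then misses the optimal energy per spin by an amount of order $p^{-2}$, whose leading coefficient we compute, and its pulses shrink as $1/p$. Finally, at any running time for which more time helps, we show for almost every instance that no fixed depth remains optimal as $\Gamma\to\infty$.

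## I. Introduction

Quantum annealing [1] and the Quantum Approximate Optimization Algorithm (QAOA) [2] lower the energy of a problem Hamiltonian with the help of a transverse field. The first mixes the two Hamiltonians continuously, and the second alternates between them. Both are special cases of one control problem, so one can ask which protocol is best for a given running time.

Yang, Rahmani, Shabani, Neven and Chamon [3] addressed this question with Pontryagin's minimum principle [4]. They concluded that the optimum is generically bang-bang, and that for the Sherrington-Kirkpatrick (SK) model [5] its pulses have a duration set by the couplings. Their argument assumes the absence of singular arcs, which are intervals where the principle leaves the control undetermined.

Singular arcs are known to occur in two-level problems, including Grover search [6,7]. Brady *et al.* [8] proved that optimal protocols begin and end with a pulse when the time constraint is active. In simulations of small Ising models they found a continuous segment in between, and a QAOA error decaying as roughly $p^{-2.2}$ with the depth $p$ (see also [9]). Campos Venuti, D'Alessandro and Lidar [10] sharpened the necessary conditions and solved the single-spin problem. They pointed out that even continuity of the control on a singular arc was unproved. To our knowledge, it has remained unproved that the global optimum of a large spin glass contains such an arc.

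In this paper we prove that it does, and we compute the optimum. Theorem 1 classifies the optimal protocols of general Ising problems at short times and strong fields. Theorem 2 applies it to individual SK instances, uniformly in $n$. Theorem 3 gives matching upper and lower bounds on the cost of using $p$ pulses. Theorem 4 needs no short-time assumption.

Several tools come from earlier work. Our rotating frame is Goh's transformation [11], for which local quadratic growth conditions are known [12]. Dyson expansions were used to study control transitions of one and two qubits in [13]. A convergent small-angle expansion of the disorder-averaged SK energy, and an $O(1/p)$ discretization bound for a given schedule, were obtained in [14]. Here we need estimates that hold for one instance and all protocols at once, and a growth inequality that is global.

## II. Variational Quantum Algorithm in the Rotating Frame

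Let $C$ be diagonal in the basis $z\in\{\pm1\}^n$, with

$$C(z)=c_1(z)+c_2(z),\qquad c_1=\sum_i h_iz_i,\qquad c_2=\sum_{i<j}J_{ij}z_iz_j .$$

The matrix $J$ is symmetric with zero diagonal. Let $B=-\sum_i\sigma_i^x$. The system starts in the ground state $|+\rangle$ of $B$ and evolves under

$$H(t)=g(t)\,C+[1-g(t)]\,\Gamma B,\qquad 0\le t\le T, \tag{1}$$

where $g$ is any measurable function with values in $[0,1]$. This is the problem of [3] with the couplings divided by $\Gamma$ and running time $\Gamma T$. We minimize $E=\langle\psi(T)|C|\psi(T)\rangle/n$. The minimum $E_*$ is attained, by Filippov's theorem [15]. Protocols that agree almost everywhere are identified.

Define

$$a=\int_0^Tg,\qquad s(t)=\frac1a\int_0^tg,\qquad \vartheta(t)=\Gamma\int_t^T(1-g),\qquad m=\vartheta(0)=\Gamma(T-a).$$

Thus $\vartheta(t)$ is the mixer angle still to be applied. Writing $\vartheta(t)=\theta(s(t))$ defines a nonincreasing function $\theta:[0,1]\to[0,m]$. Its plateaus are $C$ pulses and its jumps are $B$ pulses. The pair $(m,\theta)$ determines $g$.

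The state $e^{-i\vartheta(t)B}|\psi(t)\rangle$ evolves under $gC_{\vartheta(t)}$, where $C_\vartheta=e^{-i\vartheta B}Ce^{i\vartheta B}$. With $\mathcal L_\vartheta=i[C_\vartheta,\cdot\,]$, the Dyson series gives

$$E=F(a,\theta)=\sum_{k\ge1}a^k\int_{0<s_1<\dots<s_k<1}f_k\big(\theta(s_1),\dots,\theta(s_k)\big)\,d^ks, \tag{2}$$

$$f_k(\vartheta_1,\dots,\vartheta_k)=\frac1n\langle+|\,\mathcal L_{\vartheta_1}\cdots\mathcal L_{\vartheta_k}C\,|+\rangle .$$

We use (2) to define $F$ for nonmonotone $\theta$ as well. Each $f_k$ is a trigonometric polynomial with frequencies $0,\pm2,\pm4$ in each variable. Let $\|f_k\|$ be the sum of the moduli of its at most $5^k$ Fourier coefficients.

Set $P=\pi$ if $h\neq0$ and $P=\pi/2$ if $h=0$. The operator $e^{-iPB}$ commutes with $B$ and $C$, so $f_k$ has period $P$ in each variable.

The first kernel is

$$f(\vartheta)\equiv f_1(\vartheta)=-2u_1\sin2\vartheta-2u_2\sin4\vartheta,\qquad u_1=\frac{|h|^2}{n},\quad u_2=\frac1n\sum_{i<j}J_{ij}^2 .$$

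Replacing $\sin2\vartheta$ and $\cos2\vartheta$ by their moduli cannot increase $f$, and $f$ is strictly convex on $[0,\pi/4]$. For $u_2>0$ it follows that $f$ has exactly one global minimum per period, at a point $\theta_0\in[\pi/8,\pi/4)$. We write

$$\lambda=-f(\theta_0)>0,\qquad q=f''(\theta_0)>0 .$$

We call an instance **$K$-regular** if $u_2\ge1/K$, either $h=0$ or $u_1\ge1/K$, and

$$\|f_k\|\le k!\,K^k\quad\text{for all }k\ge1. \tag{3}$$

Section IV verifies this for the models of interest. Constants $c>0$, and those in $O(\cdot)$, depend only on $K$. By compactness, $\lambda$ and $q$ are bounded above and below, and $f(\vartheta)+\lambda\ge c\,\mathrm{dist}(\vartheta,\theta_0+P\mathbb Z)^2$.

## III. Pontryagin's Minimum Principle Applied to Ising Problems

### A. The switching function

For an operator $A$, let $A(t)$ be its Heisenberg evolution under (1), and put

$$\Phi_A(t)=\frac1n\langle+|\,i[A(t),C(T)]\,|+\rangle .$$

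This is the response of $E$ to a short pulse of $A$ at time $t$. Define

$$S=\Gamma\Phi_B-\Phi_C,\qquad D=\Phi_{i[C,B]},\qquad Q=\Phi_{i[i[C,B],B]},\qquad R=\Phi_{i[C,i[C,B]]}.$$

Since $\dot\Phi_A=\Phi_{i[H,A]}$,

$$\dot\Phi_B=gD,\qquad \dot S=\Gamma D,\qquad \dot D=gR-\Gamma(1-g)Q. \tag{4}$$

The minimum principle [4,15], in the form used in [8,10], states that along an optimal protocol

$$g=1\ \text{ where } S>0,\qquad g=0\ \text{ where } S<0,\qquad \min(\Phi_C,\Gamma\Phi_B)=-\Lambda, \tag{5}$$

with $\Lambda$ constant. We always have $\Phi_B(0)=\Phi_C(T)=0$. So if $\Lambda>0$, then $S(0)=\Lambda$ and $S(T)=-\Lambda$.

To estimate these functions, insert $\mathcal L_\vartheta$ at position $s$ in the Dyson series:

$$\mathcal H(s,\vartheta)=\sum_{k\ge1}a^{k-1}\sum_{j=1}^k\int f_k\big(\theta(s_1),\dots,\theta(s_{j-1}),\vartheta,\theta(s_{j+1}),\dots,\theta(s_k)\big).$$

The integral runs over $s_1<\dots<s_{j-1}<s<s_{j+1}<\dots<s_k$. Because $\partial_\vartheta C_\vartheta=i[C_\vartheta,B]$, at the point $(s(t),\vartheta(t))$ we have

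$$\Phi_C=\mathcal H,\qquad D=\partial_\vartheta\mathcal H,\qquad Q=\partial^2_\vartheta\mathcal H .$$

The volumes of the integration regions sum over $j$ to $1/(k-1)!$. Hence, for $T\le1/(2K)$, (3) gives

$$\partial_\vartheta^{\,l}\,\mathcal H(s,\vartheta)=f^{(l)}(\vartheta)+O(T),\qquad l=0,1,2. \tag{6}$$

The series for $R$ is obtained by inserting $[\mathcal L_\vartheta,\partial_\vartheta\mathcal L_\vartheta]$ instead:

$$R(t)=\sum_{k\ge2}a^{k-2}\sum_{j=1}^{k-1}\int(\partial_{j+1}-\partial_j)f_k . \tag{7}$$

Here arguments $j$ and $j+1$ equal $\vartheta(t)$, and the others are integrated as before. The $k$th term is at most $8\|f_k\|a^{k-2}/(k-2)!$ in modulus.

### B. The sign of $R$

We evaluate the terms $k=2,3$ of (7) for constant $\theta$, that is, for a $C$ pulse of length $a$ followed by a mixer angle $\theta$. Represent states by functions of $z$, with $|+\rangle$ represented by $1$, and let $\langle\cdot\rangle_z$ be the uniform average.

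Flipping spin $i$ lowers $C$ by $2w_i$, where $w_i=z_i\,(h+Jz)_i$. During an initial $C$ pulse, $B(t)|+\rangle$ is therefore $-\sum_ie^{2itw_i}$. If $o(z)$ represents $C(T)|+\rangle$, then

$$\Phi_B(t)=-\frac2n\,\mathrm{Im}\sum_i\big\langle\bar o\,e^{2itw_i}\big\rangle_z,\qquad R=\ddot\Phi_B. \tag{8}$$

Expand $o=o_0+ao_1+\cdots$. The first term is $o_0=C_{-\theta}1=e^{2i\theta}c_1+e^{4i\theta}c_2$, and the second is $o_1=i[C,C_{-\theta}]1$.

The only real off-diagonal part of $C_{-\theta}$ is $\sin^22\theta\sum_{i<j}J_{ij}\sigma^y_i\sigma^y_j$. Flipping spins $i$ and $j$ lowers $C$ by $2w_i+2w_j-4J_{ij}z_iz_j$. Thus

$$\mathrm{Im}\,o_1=-2\sin^22\theta\;G,\qquad G=h\cdot Jz+|Jz|^2-\mathrm{tr}J^2 .$$

With $W_l=\sum_iw_i^l$, the part of $nR$ of degree at most one in $(t,a)$ is

$$-8\langle W_2\,\mathrm{Im}\,o_0\rangle_z+16t\,\langle W_3\,\mathrm{Re}\,o_0\rangle_z+16a\sin^22\theta\,\langle W_2G\rangle_z .$$

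Using $W_2=|h+Jz|^2$ and $\sigma_i^2=\sum_jJ_{ij}^2$, the averages are

$$\langle c_1W_2\rangle_z=2h\cdot Jh,\qquad \langle c_2W_2\rangle_z=\mathrm{tr}J^3,\qquad \langle W_2G\rangle_z=2|Jh|^2+2\sum_{i\ne j}(J^2)_{ij}^2,$$

$$\langle c_1W_3\rangle_z=\sum_i(h_i^4+3h_i^2\sigma_i^2),\qquad \langle c_2W_3\rangle_z=\sum_i\Big(3h_i^2\sigma_i^2+3\sigma_i^4-2\sum_jJ_{ij}^4\Big).$$

At $\theta=\theta_0$, the terms $k=2,3$ of (7) therefore sum to $\rho+\kappa_1t+\kappa a$, where

$$\begin{aligned}
\rho&=-\frac8n\big[2\sin2\theta_0\;h\cdot Jh+\sin4\theta_0\;\mathrm{tr}J^3\big],\\
\kappa&=\frac{32}{n}\sin^22\theta_0\Big[|Jh|^2+\sum_{i\neq j}(J^2)_{ij}^2\Big],\\
\kappa_1&=\frac{16}{n}\big[\cos2\theta_0\,\langle c_1W_3\rangle_z+\cos4\theta_0\,\langle c_2W_3\rangle_z\big].
\end{aligned} \tag{9}$$

The number that decides the form of the optimum is

$$r=\rho+\kappa T .$$

With $\nu=(|h\cdot Jh|+|\mathrm{tr}J^3|)/n$, our small parameters are

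$$\xi=\Big(T+\frac1{\Gamma T}\Big)^{1/2},\qquad \omega=\xi+\frac{\xi(\nu+T)+T|\kappa_1|}{|r|}. \tag{10}$$

### C. Optimal protocols

**Theorem 1.** *For every $K$ there is $\omega_0>0$ such that the following holds for every $K$-regular instance with $r\neq0$ and $\omega\le\omega_0$.*

*(a) If $r<0$, every optimal protocol is bang-bang, with finitely many switches.*

*(b) If $r>0$, the optimal protocol is unique. There are $0<t_1\le t_2<T$ such that $g=1$ on $[0,t_1)$, $0<g<1$ on $(t_1,t_2)$, and $g=0$ on $(t_2,T]$. The last pulse has angle $\Gamma(T-t_2)=\theta_0+O(\xi)$. Put*

$$\Gamma_c=\frac{2\lambda}{rT^2}.$$

*Then $t_1=t_2$ for $\Gamma<[1-O(\omega)]\Gamma_c$, and $t_1<t_2$ for $\Gamma>[1+O(\omega)]\Gamma_c$. Whenever $t_1<t_2$, the control is real analytic on $(t_1,t_2)$, and*

$$t_1=T\sqrt{\Gamma_c/\Gamma}\;[1+O(\omega)],\qquad \frac{\Gamma(1-g)}{g}=\frac rq\,[1+O(\omega)]\ \text{ on }(t_1,t_2). \tag{11}$$

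*Proof.* Fix any optimal protocol. Uniqueness is proved in Sec. III D.

*Step 1: localization.* A $C$ pulse followed by a mixer angle $\theta_0$ has energy $-\lambda T+O(T\xi^2)$. Any protocol has energy $a\int f(\theta)\,ds+O(T^2)$. Since $f\ge-\lambda$, every protocol at least as good as this double pulse satisfies

$$a=T[1-O(\xi^2)],\qquad \int_0^1f(\theta)\,ds=-\lambda+O(\xi^2). \tag{12}$$

By (5), $\Phi_C=-\Lambda$ wherever $S\ge0$, and $S\geq0$ almost everywhere that $g>0$. So $\mathcal H(s,\theta(s))=-\Lambda$ for almost every $s$. Integrating, and using (6) and (12), gives $\Lambda=\lambda+O(\xi^2)>0$. In particular, every optimal protocol begins with a $C$ pulse and ends with a $B$ pulse.

Wherever $S\geq0$, (6) now gives $f(\vartheta(t))=-\lambda+O(\xi^2)$. Hence $\vartheta(t)\in I+P\mathbb Z$ for an interval $I$ of length $O(\xi)$ centered at $\theta_0$. The same holds for almost every value $\theta(s)$.

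At such times, replace all angles in (7) by $\theta_0$. This changes the term $k=2$ by $O(\nu\xi)$ and the term $k=3$ by $O(T\xi)$. The remaining terms sum to $O(T^2)$. Thus

$$Q=q+O(\xi),\qquad R=r\,[1+O(\omega)]\qquad\text{wherever }S\ge0. \tag{13}$$

*Step 2: the case $r<0$.* Near any zero of $S$ we have $Q>0$ and $R<0$, by (13) and continuity. By (4), $S$ is strictly concave there, so its zeros are isolated. There are then finitely many of them, and (5) proves (a).

*Step 3: no interior pulses when $r>0$.* Where $S>0$ we have $\ddot S=\Gamma R>0$. A convex function cannot be positive between two zeros, and $S(T)<0$. So $\{S>0\}$ is an initial interval $[0,t_1)$.

Suppose that $S<0$ on $(t',t'')$ and $S(t')=S(t'')=0$, with $t''<T$. Then $t''$ is a local maximum of $S$, so $D(t'')=0$. During this $B$ pulse $s$ is constant, and

$$\mathcal H(s,\vartheta(t'))=\mathcal H(s,\vartheta(t''))=-\Lambda .$$

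Both angles lie in $I+P\mathbb Z$. The function $\mathcal H(s,\cdot)$ is $P$-periodic and strictly convex on $I$, and $\vartheta(t'')$ is a critical point of it. So the two angles differ by a multiple of $P$.

The pulse therefore commutes with the whole evolution. Moving it to $t=0$ gives an optimal protocol that begins with a $B$ pulse, contradicting Step 1. Hence $\{S<0\}=(t_2,T]$, and $S=0$ on $[t_1,t_2]$.

The same argument shows that the last pulse has angle less than $P$, so $\vartheta(t_2)\in I$. By continuity, $\vartheta(t)\in I$ on all of $[0,t_2]$.

*Step 4: the anneal.* On $(t_1,t_2)$ we have $D=0$. Then (4) gives the singular feedback law (compare [8])

$$g=\frac{\Gamma Q}{\Gamma Q+R}\in(0,1).$$

With (13), this proves the second formula in (11). For fixed $C(T)$, the functions $Q$ and $R$ are polynomials in the propagator and its adjoint. Substituting the feedback law turns the Schrödinger equation into an analytic autonomous system, so $g$ is real analytic.

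On the first pulse, $\ddot\Phi_B=R$, $\Phi_B(0)=0$ and $\Phi_B(t_1)=-\Lambda/\Gamma$. Integration by parts gives

$$\int_0^{t_1}tR\,dt=\frac\Lambda\Gamma+t_1D(t_1).$$

Here $D(t_1)\le0$, with equality if $t_1<t_2$. By (13), $t_1\le T\sqrt{\Gamma_c/\Gamma}\,[1+O(\omega)]$, and the first formula in (11) holds if $t_1<t_2$.

If $t_1=t_2$, then $t_1=a$, and (12) forces $\Gamma\le[1+O(\omega)]\Gamma_c$. If $t_1<t_2$, then $t_1<T$ forces $\Gamma\ge[1-O(\omega)]\Gamma_c$. ∎

### D. Uniqueness and the cost of a deviation

Let $r>0$, and let $(a_*,m_*,\theta_*)$ describe an optimal protocol. Differentiating (2) at this point gives

$$\partial_aF=\int_0^1\mathcal H(s,\theta_*(s))\,ds=-\Lambda,\qquad \mu(s)\equiv-\frac{\delta F}{\delta\theta(s)}=-a_*D .$$

On the first pulse, $D$ increases to $D(t_1)\le0$. On the anneal it vanishes. So $\mu$ is supported where $\theta_*=m_*$, and

$$0\le\mu=O(T),\qquad \int_0^1\mu\,ds=-\Phi_B(t_1)=\Lambda/\Gamma .$$

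**Lemma 1.** *Let $m\in[0,P]$, and let $\theta:[0,1]\to[0,m]$ be measurable. Put $\Delta=\theta-\theta_*$ and $V=f(\theta)-f(\theta_*)-f'(\theta_*)\Delta$. Then $V\ge c\Delta^2$, and*

$$F(T-m/\Gamma,\theta)-E_*=[1+O(\xi)]\,Y,\qquad Y=\int_0^1\mu\,(m-\theta)\,ds+a_*\int_0^1V\,ds. \tag{14}$$

*Proof.* In a fixed neighborhood of $\theta_0$ we have $f''\ge q/2$. On the rest of $[0,P]$, $f+\lambda$ is bounded below, while $f(\theta_*)+\lambda$ and $f'(\theta_*)$ are $O(\xi)$. This proves $V\ge c\Delta^2$.

Let $\|\Delta\|_2$ be the $L^2$ norm. At any $\theta$, the second derivative of the $k$th term of (2) in the direction $\Delta$ is at most

$$16a^k\|f_k\|\int_{s_1<\dots<s_k}\Big(\sum_j|\Delta(s_j)|\Big)^2\le16k^2(aK)^k\|\Delta\|_2^2 .$$

Keeping the term $k=1$ exactly, we obtain

$$F(a_*,\theta)-E_*=a_*\int V-\int\mu\Delta+O(T^2\|\Delta\|_2^2).$$

The same series gives $\partial_aF(a_*,\theta)=-\Lambda+O(\|\Delta\|_2)$ and $\partial_a^2F=O(1)$. With $\delta=m-m_*$,

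$$F(T-m/\Gamma,\theta)-F(a_*,\theta)=\delta\int\mu+O\Big(\frac{|\delta|\,\|\Delta\|_2}{\Gamma}+\frac{\delta^2}{\Gamma^2}\Big).$$

On the support of $\mu$ we have $\delta-\Delta=m-\theta$, so the main terms add up to $Y$.

Both terms of $Y$ are nonnegative, so $T\|\Delta\|_2^2=O(Y)$. Moreover,

$$\frac{\Lambda\delta^2}{\Gamma}=\int\mu\,\delta^2\le2P\int\mu\,(m-\theta)+2\int\mu\Delta^2=O(Y).$$

The three error terms are thus $O(TY)$, $O(Y/\sqrt{\Gamma T})$ and $O(Y/\Gamma)$. Each is $O(\xi Y)$. ∎

Any other optimal protocol has $m\in I$ by Step 3, so the lemma applies to it and gives $Y=0$. Then $\Delta=0$ and $\delta=0$. This completes the proof of Theorem 1.

## IV. Optimal Protocol for the SK Spin-Glass Model

Write $C=\sum_ex_e\prod_{i\in e}\sigma_i^z$, where $e$ runs over single sites and pairs. Each Fourier coefficient of $nf_k$ has the form

$$Z=\sum_{e_0,\dots,e_k}b(e_0,\dots,e_k)\,x_{e_0}\cdots x_{e_k},\qquad |b|\le2^k. \tag{15}$$

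Operators on disjoint sites commute, so $b=0$ unless each $e_j$ meets $e_0\cup\dots\cup e_{j-1}$. If $\sum_{e\ni i}|x_e|\le v$ for all $i$, summing over the $e_j$ one at a time gives $\|f_k\|\le v(20v)^kk!$. This proves (3) for each fixed instance, and uniformly in $n$ for bounded couplings on graphs of bounded degree.

For the SK model this $v$ grows as $\sqrt n$, so we use cancellations instead. Let $J_{ij}$ ($i<j$) and $h_i$ be independent centered Gaussians with variances $J_0^2/n$ and $h_0^2$, where $J_0>0$ and $h_0\ge0$.

**Lemma 2.** *There is $K=K(J_0,h_0)$ such that (3) holds with probability at least $1-1/n$.*

*Proof.* Put $v^2=J_0^2+h_0^2$, so that $\sum_{e\ni i}\mathrm{Var}\,x_e\le v^2$. Apply Wick's theorem to (15).

A pairing of $2M$ factors assigns one set $e$ to each of $M$ pairs. In $\mathbb EZ$, the intersection graph of these $M$ sets is connected. It is also connected in $\mathrm{Var}\,Z$, where only pairings that link the two copies of $Z$ survive.

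There are at most $(2M)^M$ pairings and at most $M^M$ spanning trees on the pairs. For a given tree, the sum of the products of variances is at most $nv^2(2v^2)^{M-1}$. The total weight is therefore at most $n(2vM)^{2M}$.

Taking $2M=k+1$ for the mean and $M=k+1$ for the variance gives

$$|\mathbb EZ|\le2^kn\,[v(k+1)]^{k+1},\qquad \mathrm{Var}\,Z\le4^kn\,[2v(k+1)]^{2k+2}. \tag{16}$$

Sum over the $5^k$ coefficients and use $(k+1)^{k+1}\le e^{k+1}2^kk!$. For a suitable $K_0$,

$$\|\mathbb Ef_k\|\le k!K_0^k,\qquad \mathbb E\|f_k-\mathbb Ef_k\|^2\le(k!K_0^k)^2/n .$$

By Chebyshev's inequality, $\|f_k-\mathbb Ef_k\|$ exceeds $k!(2K_0)^k$ with probability at most $4^{-k}/n$. Sum over $k$ and take $K=3K_0$. ∎

The event in Lemma 2 does not depend on the protocol. The protocol may therefore be optimized for the given instance.

**Theorem 2.** *Fix $J_0>0$, $h_0\ge0$ and a sufficiently small $T$. With probability $1-O(1/(nT^3))$, Theorem 1(b) holds with $\omega=O(\xi)$, simultaneously for all $\Gamma$ with $\Gamma T$ sufficiently large. Its parameters may be replaced by the following deterministic values. The angle $\theta_0\in[\pi/8,\pi/4)$ solves*

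$$h_0^2\cos2\theta_0+J_0^2\cos4\theta_0=0, \tag{17}$$

*and*

$$\lambda=2h_0^2\sin2\theta_0+J_0^2\sin4\theta_0,\qquad q=8h_0^2\sin2\theta_0+16J_0^2\sin4\theta_0,$$

$$r=32\,J_0^2(J_0^2+h_0^2)\,T\sin^22\theta_0 .$$

*All constants and thresholds depend only on $J_0$ and $h_0$.*

*Proof.* The quantities $u_1$ and $u_2$, and the sums in (9) divided by $n$, are connected polynomials of bounded degree. By the count leading to (16), they have variance $O(1/n)$. Up to $O(1/n)$, their means are as follows.

| Quantity | Mean |
|---|---|
| $u_1$ | $h_0^2$ |
| $u_2$ | $J_0^2/2$ |
| $h\cdot Jh/n$ and $\mathrm{tr}J^3/n$ | $0$ |
| $\big[\lvert Jh\rvert^2+\sum_{i\ne j}(J^2)_{ij}^2\big]/n$ | $J_0^2(J_0^2+h_0^2)$ |
| $\langle c_1W_3\rangle_z/n$ | $3h_0^2(J_0^2+h_0^2)$ |
| $\langle c_2W_3\rangle_z/n$ | $3J_0^2(J_0^2+h_0^2)$ |

With the stated probability, all are within $O(T^{3/2})$ of these values and Lemma 2 applies. The instance is then $K$-regular, after enlarging $K$.

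The minimum $\theta_0$ is nondegenerate, so it depends smoothly on $u_1$ and $u_2$. At the tabulated values, $\kappa_1$ is proportional to the left side of (17). Hence $\nu$, $\rho$ and $\kappa_1$ are all $O(T^{3/2})$. It follows that $r$ has the stated value up to a factor $1+O(\sqrt T)$, and (10) gives $\omega=O(\xi)$. ∎

Without longitudinal fields, the leading-order values are

$$\Gamma_c=\frac1{8J_0^2T^3},\qquad t_1=\frac1{\sqrt{8J_0^2\,\Gamma T}},\qquad \Gamma(T-t_2)=\frac\pi8 .$$

On the anneal, the Hamiltonian is proportional to $C+J_0^2T\,B$ at leading order. As $\Gamma\to\infty$, the anneal fills the whole running time.

Theorem 1 has two further consequences.

*Instances of fixed size.* Fix $n\ge3$ in the same ensemble, and let $T\to0$ with $\Gamma T^2\to\infty$. Then the probability that the optimum is bang-bang tends to $1/2$.

To see this, note first that $\rho\ne0$ almost surely. For $h_0=0$ it is a nonzero polynomial. For $h_0>0$, condition on $J$ and $|h|$, which fix $\theta_0$; the traceless form $h\cdot Jh$ is not constant on the sphere. So $r\to\rho$, $\omega\to0$, and $\Gamma/\Gamma_c\to\infty$ when $\rho>0$. The map $J\to-J$ preserves $\theta_0$ and reverses $\rho$, so cases (a) and (b) are equally likely.

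For $h=0$ we have $\rho=-8\,\mathrm{tr}J^3/n$. In this limit, the optimum is thus bang-bang exactly when frustrated triangles outweigh unfrustrated ones.

*MaxCut.* Take unit couplings on a $d$-regular graph with $d\ge2$ and no triangles. Then $\nu=\kappa_1=0$ and $\kappa\ge16d(d-1)$, so case (b) holds with $\omega=O(\xi)$ at every size. If there are also no 4-cycles, $\Gamma_c=1/[8(d-1)T^3]$.

## V. Pulse Duration from the Minimum Principle

### A. Short times

A $p$-layer protocol is a bang-bang protocol of duration $T$ with at most $p$ pulses of $C$. Let $E_p$ be the lowest energy among such protocols. Suppose that Theorem 1(b) holds with $t_1<t_2$, and put

$$L=a_*-t_1=T\big[1-\sqrt{\Gamma_c/\Gamma}+O(\omega)\big].$$

We call $[t_1/a_*,1]$ the annealing window in the variable $s$. For a best $p$-layer protocol, let $\ell_j/a_*$ be the length of the part of its $j$th plateau that lies in this window. Then $\sum_{j=1}^p\ell_j=L$, with $\ell_j=0$ for absent pulses.

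**Theorem 3.** *For every $p\ge2$,*

$$[1-O(\omega)]\,\frac{r^2L^3}{24\,q\,p^2}\;\le\;E_p-E_*\;\le\;[1+O(\omega)]\,\frac{r^2L^3}{24\,q\,(p-1)^2}, \tag{18}$$

*and*

$$\frac1p\sum_{j=1}^p\Big(\frac{\ell_j}{L/p}-1\Big)^2=O\Big(\omega+\frac1p\Big). \tag{19}$$

*Proof.* By (11), $\theta_*$ has slope $-(r/q)[1+O(\omega)]$ on the window, as a function of $\gamma=a_*s$. The variance of a function on an interval is half the mean square of its differences. So on a subinterval of length $\ell$,

$$\min_y\int(\theta_*-y)^2\,d\gamma=[1+O(\omega)]\,\frac{r^2\ell^3}{12q^2}. \tag{20}$$

For the upper bound, keep $m_*$ and the first pulse. Divide the window into $p-1$ equal cells, and replace $\theta_*$ by its mean on each. The result is nonincreasing and describes a $p$-layer protocol. In (14) the term with $\mu$ vanishes, and $V=[1+O(\xi)]\,q\Delta^2/2$. Equation (20) gives the claim.

For the lower bound, take a best $p$-layer protocol. It satisfies (12), so $\partial_aF(\cdot,\theta)<0$ on $[0,T]$. Reducing $\theta$ modulo $P$ and replacing $m$ by $\min(m,P)$ therefore cannot increase $F$. After this reduction, Lemma 1 applies.

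Let $\tilde\theta$ be the projection of $\theta$ onto $I$. It is constant on each plateau. We claim that

$$V\ge[1-O(\xi)]\,\frac q2\,(\tilde\theta-\theta_*)^2 .$$

For $\theta\in I$ this is Taylor's theorem. For other $\theta$ near $\theta_0$ it follows by convexity. Elsewhere $V$ is bounded below, while the right side is $O(\xi^2)$.

Equations (14) and (20) now give

$$E_p-E_*\ge[1-O(\omega)]\,\frac{r^2}{24q}\sum_j\ell_j^3,$$

and $\sum_j\ell_j^3\ge L^3/p^2$. This proves (18).

Comparing the last display with the upper bound shows that $\sum_j\ell_j^3-L^3/p^2=O(\omega+1/p)\,L^3/p^2$. With $\bar\ell=L/p$, the left side equals $\sum_j(\ell_j-\bar\ell)^2(\ell_j+2\bar\ell)$. This proves (19). ∎

For the SK model without longitudinal fields, (18) gives $E_p-E_*\simeq\frac23J_0^6T^2L^3/p^2$ at large $p$. The exponent fitted in [8] is thus exactly $2$ in this regime. The pulse durations are independent of $n$ at leading order, as proposed in [3]. They are set by the allowed depth, however, and have no fixed scale.

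### B. Arbitrary times

Let $E_\infty(T)$ be the infimum of the energies of QAOA circuits of any depth, with arbitrary mixer angles and nonnegative cost angles summing to at most $T$.

Every monotone $\theta$ is a uniform limit of step functions, so $E_*\ge E_\infty(T)$. Conversely, after its mixer angles are reduced modulo $\pi$, a fixed circuit needs only time $O(1/\Gamma)$ for its $B$ pulses. Hence $E_*\to E_\infty(T)$ as $\Gamma\to\infty$.

The function $E_\infty$ is nonincreasing and Lipschitz. All of its decrease therefore takes place at times where $E_\infty'(T)$ exists and is negative.

**Theorem 4.** *Let $n\ge3$, and suppose that the numbers $w_i(z)$ are distinct for distinct pairs $(i,z)$. Let $T$ be any time with $E_\infty'(T)<0$. Then for every $p$, no $p$-layer protocol is optimal once $\Gamma$ is large enough.*

The $w_i(z)$ are distinct linear forms in $(h,J)$. The hypothesis thus holds for almost every SK instance with $h_0>0$.

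*Proof.* Suppose that $p$-layer protocols are optimal along a sequence $\Gamma\to\infty$. Reduce their mixer angles modulo $\pi$ and pass to a convergent subsequence. The limit is a $p$-layer circuit of energy $E_\infty(T)$. Its total cost angle equals $T$, since $E_\infty'(T)<0$.

Consider its first nonzero $C$ pulse. Changing the length of this pulse by $\epsilon$ gives an energy at least $E_\infty(T+\epsilon)$, with equality at $\epsilon=0$. Hence $\Phi_C(0)=E_\infty'(T)<0$.

Inserting $e^{-i\epsilon B}$ anywhere inside the pulse is allowed for both signs of $\epsilon$. So $\Phi_B=0$ throughout the pulse.

Let $z^i$ denote $z$ with spin $i$ flipped. Since $w_i(z^i)=-w_i(z)$, Eq. (8) gives

$$\sum_{i,z}\big[\bar o(z)-o(z^i)\big]\,e^{2itw_i(z)}=0$$

on an interval of $t$. The frequencies are distinct, so $o(z^i)=\bar o(z)$ for all $i$ and $z$. Thus $\mathrm{Im}\,o(z)=\beta\prod_iz_i$ for some constant $\beta$. But then

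$$\Phi_C(0)=\frac2n\,\mathrm{Im}\langle\bar o\,C\rangle_z=-\frac{2\beta}{n}\Big\langle C\prod_iz_i\Big\rangle_z=0,$$

because $C$ has degree two and $n\ge3$. This is a contradiction. ∎

## VI. Summary and Outlook

At short times and strong transverse fields, the sign of $r$ determines whether an Ising problem can have a singular optimum. In the limit described in Sec. IV, bang-bang optimality holds for half of the Gaussian instances of a fixed size. For large SK instances it fails with probability tending to one once $\Gamma$ exceeds an explicit threshold. The optimum is then a unique bang-anneal-bang protocol, which QAOA approaches at the sharp rate $p^{-2}$.

Theorems 1–3 require $T$ below a constant and $\Gamma T$ above one. These constants are independent of $n$, but we have not computed them, and we make no claim about the values $\Gamma=1$, $T=2$ simulated in [3]. Theorem 4 reaches long times, but its threshold in $\Gamma$ depends on the instance. All four results concern closed systems.

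The exclusion of interior pulses rests on the signs of $Q$ and $R$. Following these two functions to longer times, or in the presence of decoherence, is a natural way to extend the classification.
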